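# Sharp thresholds for heating in locally driven many-body localized systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a many-body localized spin chain under a local periodic drive of arbitrary strength and waveform. The dependence of the Floquet operator on the period maps onto a gas of repelling levels, for which we prove a sum rule. Let the drive couple to the local integrals of motion with decay length $\xi$, and let their mutual interactions decay with length $\zeta$. For $\xi\ln4<1$ we prove that the Floquet eigenstates are localized in energy. For $(2\xi+\zeta)\ln4<1$ the energy absorbed by every initial state is bounded at all times. Both bounds are uniform in system size, hold outside a set of periods of arbitrarily small measure, and assume no randomness. Both thresholds on $\xi$ are sharp, the second in the limit $\zeta\to0$. In particular, for any $\xi\ln4>1$ there are localized chains that heat up to infinite temperature at almost every period.

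## 1. Introduction

Time-periodic fields are a standard tool for controlling isolated quantum systems, and heating is the main limit on their use. Many-body localized (MBL) systems are natural candidates to avoid it, since they have a complete set of local integrals of motion, or l-bits [1].

Ponte, Chandran, Papić and Abanin [2] mapped the locally driven problem onto a hopping model. By comparing a typical hopping amplitude with the level spacing, they argued that an MBL system absorbs only a finite energy, and they supported this numerically. They expected the same for harmonic driving. Later work addressed global driving numerically [3] and by a perturbative scheme for weak or fast drives [4]. It also identified resonances [5] and avalanches [6] as possible instabilities.

Rigorous results are more limited. Fast drives heat slowly, but the bounds hold only for a finite time [7]. A logarithmic light cone survives local driving [8], which slows absorption without stopping it. Localization for all times is known for single particles [9,10]. It is also known for the static quantum sun model, with random fields and couplings decaying as $\alpha^r$, $\alpha<1/8$ [11]. For undriven chains, l-bits have been constructed under an assumption of limited level attraction [12–14], and without it for a weak-link model [14]. To our knowledge, no bound on absorption that is uniform in time and size has been proved for a general driven l-bit chain.

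Here we prove such bounds and determine their range of validity. The relevant parameter is $\gamma=\xi\ln4$: after $N$ cycles the drive has reached a distance $\xi\ln N$, and so involves about $N^\gamma$ levels.

| Range | Energy absorption |
|---|---|
| $\gamma<1/2$, small $\zeta$ | Bounded for every initial state |
| $1/2<\gamma<1$ | Bounded for typical states, but can be extensive for special ones |
| $\gamma>1$ | Every state can heat up to infinite temperature |

The idea that localization sets in once the elapsed time exceeds the number of levels involved goes back to Chirikov, Izrailev and Shepelyansky [15]. Averaging over a parameter to remove resonances is familiar from Howland's work [10].

In Section 2 we derive the sum rule. In Section 3 we define the model and the measures of heating. In Section 4.1 we prove the two bounds and apply them to a microscopic disordered chain. In Section 4.2 we construct the systems that heat. Section 5 contains our conclusions.

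## 2. Mapping the Floquet problem onto a gas of levels

In this Section we show that, on average over a parameter, nearly degenerate Floquet levels are only weakly coupled. No assumption on level statistics is needed.

Let $F(T)$ be a $D\times D$ unitary matrix, analytic in $T$ on a compact interval $I$, and let $G=iF^\dagger\partial_TF$. By Rellich's theorem [16], $F|a\rangle=e^{-i\varphi_a}|a\rangle$ with phases and orthonormal eigenvectors that are analytic in $T$. We write $\varphi_{ab}=\varphi_a-\varphi_b$. A prime on a sum restricts it to pairs with distinct eigenvalues.

**Lemma 1.** *If $\|G\|\le\Gamma_1$ and $\|\partial_TG\|\le\Gamma_2$ on $I$, then*
$$
\int_I dT\,{\sum_{a,b}}'\frac{|G_{ab}|^2}{|\sin(\varphi_{ab}/2)|}\le D^2\left[2\Gamma_1+|I|\,(2\Gamma_1^2+\Gamma_2)\right].\tag{1}
$$

*Proof.* Differentiating the eigenvalue equation gives $\dot\varphi_a=G_{aa}\equiv v_a$, and
$$(1-e^{-i\varphi_{ab}})\langle b|\dot a\rangle=iG_{ba}\qquad(b\ne a).$$
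In particular, $G_{ba}=0$ for degenerate pairs. Therefore
$$
\dot v_a=\dot G_{aa}+{\sum_b}'|G_{ab}|^2\cot(\varphi_{ab}/2),\tag{2}
$$
where $\dot G_{aa}=\langle a|\partial_TG|a\rangle$. These are the equations of the Pechukas–Yukawa gas [17].

We use an interaction functional, in the spirit of Glimm's functional and the interaction Morawetz inequality [18]. Let $\chi$ be the odd $2\pi$-periodic function with $\chi(x)=1-x/\pi$ on $(0,2\pi)$ and $\chi(0)=0$. Define
$$
g_a=\sum_c\chi(\varphi_{ac}),\qquad W=\sum_av_ag_a=\tfrac12\sum_{a,c}(v_a-v_c)\chi(\varphi_{ac}).
$$
Then $|g_a|\le D$ and $|W|\le D^2\Gamma_1$.

By analyticity, two levels either coincide identically or meet at finitely many values of $T$. At a meeting point, $(v_a-v_c)\chi(\varphi_{ac})$ jumps from $-|v_a-v_c|$ to $+|v_a-v_c|$. So all jumps of $W$ are upward. Between the jumps, Eq. (2) gives
$$
\dot W=\sum_a\dot G_{aa}g_a+\tfrac12{\sum_{a,b}}'|G_{ab}|^2\cot\frac{\varphi_{ab}}2\,(g_a-g_b)-\frac1\pi\sum_{a,c}v_a(v_a-v_c).
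$$
The summand in the second term is symmetric in $a,b$, so we may take $\varphi_{ab}=x\in(0,\pi]$ modulo $2\pi$. The function $\sum_c\chi(\,\cdot-\varphi_c)$ has slope $-D/\pi$. It jumps up by 2 at each level and takes the midpoint value there. Hence $g_a-g_b\ge2-Dx/\pi$. Using $x\cot(x/2)\le2$, we find
$$
\dot W\ge{\sum_{a,b}}'|G_{ab}|^2\left|\cot\frac{\varphi_{ab}}2\right|-\frac D\pi\operatorname{Tr}G^2-D^2\Gamma_2 .
$$
Integrating, and using $1/|\sin|\le1+|\cot|$ and $\operatorname{Tr}G^2\le D\Gamma_1^2$, we obtain Eq. (1). ∎

## 3. Model and heating diagnostics

In this Section we specify the class of driven systems and the quantities that we bound.

Consider a finite chain $\Lambda\ni0$ of spins 1/2, with Hilbert space dimension $\mathcal M$ and l-bit Pauli operators $\tau_i^{x,y,z}$. Supports of operators refer to the l-bits, and $\Lambda_r=\Lambda\cap[-r,r]$. The static Hamiltonian is $H_0=\sum_Xh_X$, where $h_X$ is a real function of the $\tau_i^z$ with $i\in X$.

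A driving cycle may contain segments of fixed duration and segments of duration proportional to a parameter $T$. In a rescaled time $s$ of period one,
$$
i\partial_sU=[K_0(s)+TK_1(s)]\,U,\qquad K_j=\lambda_j(s)H_0+V_j(s),\qquad F=U(1).\tag{3}
$$
Here $U(0)=1$, the $\lambda_j$ and $V_j$ are periodic and piecewise continuous, and $\int_0^1\lambda_1ds=1$. This includes the protocol $F=e^{-iH_0T_0}e^{-iVT_1}$ of Ref. [2], with $T=T_0$. It also includes the harmonic drive $H_0+V\cos(2\pi t/T)$.

Let $V_j^{(r)}$ be the normalized partial trace of $V_j$ over the l-bits outside $\Lambda_r$. Up to a factor of 2 in the error, it is the best approximation supported in $\Lambda_r$. Fix a nondecreasing function $w\ge1$ with $\ln w(r)=o(r)$, which allows for rare regions. Our assumptions, for all $r,\ell\ge0$ and all $s$, are:

* **(A1)** $|\lambda_j|,\|V_j\|\le w(0)$ and $\|V_j-V_j^{(r)}\|\le w(r)e^{-r/\xi}$.
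* **(A2)** $\sum_{X\cap\Lambda_r\ne\emptyset}\|h_X\|\le w(r)$.
* **(A3)** $\sum_{X\cap\Lambda_r\ne\emptyset,\ \operatorname{diam}X>\ell}\|h_X\|\le w(r)e^{-\ell/\zeta}$.

We set $\gamma=\xi\ln4$ and $\gamma'=\zeta\ln4$. Throughout, $I$ is a compact interval of values of $T$. Constants $C,c>0$ may depend on $w,\xi,\zeta,I$, but never on the system size.

The central object is the energy averaged over $N$ cycles,
$$
G_N=\frac1N\int_0^NU^\dagger K_1U\,ds=\frac1N\sum_{n=0}^{N-1}F^{-n}GF^n,\qquad \bar H=\lim_{N\to\infty}G_N .\tag{4}
$$
By Duhamel's formula, $G=G_1$ equals $iF^\dagger\partial_TF$, as in Section 2. The limit $\bar H$ exists and commutes with $F$. If the cycle is a kick followed by $e^{-iH_0T}$, then $G=F^\dagger H_0F$, and $\bar H$ is the long-time average of $H_0$.

The distance between $\bar H$ and $H_0$ controls heating. The largest energy that any state ever absorbs obeys
$$
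\sup_N\|F^{-N}H_0F^N-H_0\|\le2\|\bar H-H_0\|.\tag{5}
$$
For typical states we use the norm $\|O\|_2^2=\operatorname{Tr}(O^\dagger O)/\mathcal M$. With $H_0|\alpha\rangle=E_\alpha|\alpha\rangle$,
$$
\sup_N\frac1{\mathcal M}\sum_{\alpha,\beta}|\langle\beta|F^N|\alpha\rangle|^2(E_\beta-E_\alpha)^2=\sup_N\|[H_0,F^N]\|_2^2\le4\|\bar H-H_0\|_2^2 .\tag{6}
$$
Moreover, take a Floquet eigenbasis $|\psi_i\rangle$ that also diagonalizes $\bar H$. The variance of $H_0$ in $|\psi_i\rangle$ is at most $\|(H_0-\bar H)\psi_i\|^2$, so its average over $i$ is at most $\|\bar H-H_0\|_2^2$.

Finally, as in Ref. [2], let $Q_N$ be the absorbed energy divided by the energy needed to reach infinite temperature. Let $Q_\infty$ be its long-time average.

## 4. Local driving

In this Section we first bound $\bar H-H_0$, and then show that the conditions on $\xi$ cannot be relaxed.

### 4.1. Systems that remain localized

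**Theorem 1 (typical states).** *Assume (A1), (A2) and $\gamma<1$. Then*
$$\int_I\|\bar H-H_0\|_2^2\,dT\le C.$$

**Theorem 2 (all states).** *Assume (A1)–(A3) and $2\gamma+\gamma'<1$. Then*
$$\int_I\|\bar H-H_0\|^2\,dT\le C.$$
*Moreover, for every $R$ there is an operator $O_R(T)$ supported in $\Lambda_R$ such that $\int_I\|\bar H-H_0-O_R\|^2dT\le Ce^{-cR}$.*

Theorem 1 says that the Floquet eigenstates are localized in energy, on average within a window independent of system size. Theorem 2 gives an exactly conserved energy, which differs from $H_0$ by a bounded term localized near the drive. By Eq. (5), outside a set of periods of measure $4C/E^2$, no initial state ever absorbs more than $E$.

For a sequence of chains of length $L=1,2,\dots$, the sum $\sum_LL^{-2}\|\bar H-H_0\|^2$ is then integrable in $T$. So for almost every $T$, $\sup_N|Q_N|\to0$ for all initial states whose energy lies an extensive amount below the infinite-temperature value.

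Some periods must be excluded. For $H_0=\frac12\sum_i\tau_i^z$, $V=\sum_ie^{-|i|/\xi}\tau_i^x$ and $F=e^{-2\pi iH_0}e^{-iV}$, every spin precesses about the $x$ axis, however small $\xi$ is.

*Proof of Theorems 1 and 2.* We write $\bar H-H_0$ as a sum over time scales,
$$
\bar H-H_0=(G_1-H_0)+\sum_{N=1,2,4,\dots}(G_{2N}-G_N),\tag{7}
$$
and estimate each term on a finite part of the chain.

*The first cycle.* Expand $V_j=V_j^{(0)}+\sum_{k\ge0}(V_j^{(k+1)}-V_j^{(k)})$. The $k$-th term is supported in $\Lambda_{k+1}$ and has norm at most $2w(k+1)e^{-k/\xi}$. By (A2), its commutator with any partial sum of the $h_X$ has norm at most $4w(k+1)^2e^{-k/\xi}$. With $H_{\rm out}=\sum_{X\cap\Lambda_r=\emptyset}h_X$, this gives
$$
\|[V_j,H_0]\|\le C,\qquad\|[V_j,H_{\rm out}]\|\le e^{-r/\xi+o(r)} .\tag{8}
$$
The first bound implies $\|U(s)^\dagger H_0U(s)-H_0\|\le C$ for $0\le s\le1$. Since $\int_0^1\lambda_1ds=1$, we get $\|G_1-H_0\|\le C$.

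*Truncation.* Fix a small $\delta>0$. Given $N$, set $r=\lceil(1+\delta)\xi\ln N\rceil$. Set $\ell=\infty$ for Theorem 1, and $\ell=\lceil(1+\delta)\zeta\ln N\rceil$ for Theorem 2. Below, $N^{o(1)}$ denotes a factor bounded by $C_\epsilon N^\epsilon$ for every $\epsilon>0$.

Let $H_{\rm in}$ be the sum of those $h_X$ with $X\cap\Lambda_r\ne\emptyset$ and $\operatorname{diam}X\le\ell$. Define $\tilde K_j=\lambda_jH_{\rm in}+V_j^{(r)}$. Let $\tilde U,\tilde F,\tilde G_n$ be given by Eqs. (3) and (4) with $\tilde K_j$ in place of $K_j$. The assumptions give
$$
\|\tilde K_j\|\le N^{o(1)},\qquad\|K_j-\lambda_jH_{\rm out}-\tilde K_j\|\le N^{-1-\delta+o(1)} .
$$
Since $H_{\rm out}$ commutes with $\tilde K_j$, Duhamel's formula yields
$$\|U(s)-e^{-i\mu(s)H_{\rm out}}\tilde U(s)\|\le sN^{-1-\delta+o(1)},\qquad\mu(s)=\int_0^s(\lambda_0+T\lambda_1)\,ds' .$$
Hence $U^\dagger\tilde K_1U$ and $\tilde U^\dagger\tilde K_1\tilde U$ differ by at most $sN^{-1-\delta+o(1)}$. By Eq. (8), the same holds for $U^\dagger H_{\rm out}U$ and $H_{\rm out}$. Averaging over $s$, we obtain
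$$
\|G_n-H_{\rm out}-\tilde G_n\|\le N^{-\delta+o(1)}\qquad(n\le2N).\tag{9}
$$

*Use of the sum rule.* The truncated system conserves $\tau^z_i$ for $i\notin\Lambda_r$. It therefore splits into blocks of equal dimension
$$D\le2^{2r+1}\le8N^{(1+\delta)\gamma}.$$
In each block $\tilde F$ is analytic in $T$, and $\|\tilde G_1\|,\|\partial_T\tilde G_1\|\le N^{o(1)}$.

In the eigenbasis of $\tilde F$, the operator $\Delta=\tilde G_{2N}-\tilde G_N$ has elements $\Delta_{ab}=m(\varphi_{ab})(\tilde G_1)_{ab}$, where
$$
m(x)=\frac{(e^{iNx}-1)^2}{2N(e^{ix}-1)},\qquad m(0)=0 .
$$
Since $|m|\le1$, we have $|m(x)|^2\le|m(x)|\le1/(N|\sin(x/2)|)$. Lemma 1 then gives, in each block,
$$
\int_I\operatorname{Tr}_{\rm block}\Delta^2\,dT\le D^2N^{-1+o(1)} .\tag{10}
$$

The quantity $\|\Delta\|_2^2$ is the average over blocks of $D^{-1}\operatorname{Tr}_{\rm block}\Delta^2$. Hence
$$\int_I\|\Delta\|_2^2\,dT\le N^{(1+\delta)\gamma-1+o(1)}.$$

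For finite $\ell$, a block depends only on the $\tau_i^z$ with $r<|i|\le r+\ell$. So at most $4^\ell\le4N^{(1+\delta)\gamma'}$ blocks are distinct. Bounding $\|\Delta\|^2$ by the sum of their traces gives
$$\int_I\|\Delta\|^2\,dT\le N^{(1+\delta)(2\gamma+\gamma')-1+o(1)}.$$

For small $\delta$, the relevant exponent is negative under the hypothesis of each theorem. Together with Eq. (9), this bounds the $L^2(I)$ norm of the $N$-th term in Eq. (7) by $CN^{-c}$. The sum over powers of two converges, which proves both main bounds.

Under the hypotheses of Theorem 2, the same sum shows that $\bar H-G_N$ has $L^2(I)$ norm at most $CN^{-c}$. By Eq. (9) and (A3), $G_N-H_0$ is within $CN^{-c}$ of $\tilde G_N-H_{\rm in}$. This operator is supported in $\Lambda_{r+\ell}$, and $r+\ell=O(\ln N)$. The last statement follows. ∎

**A microscopic chain.** De Roeck, Hannani and Huveneers [13] consider
$$H_0=\sum_ih_i\sigma_i^z+\sum_J\kappa^{|J|}x_JW_J .$$
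Here $J$ runs over intervals, $W_J$ is a fixed Hermitian operator on $J$ with $\|W_J\|\le1$, and the $h_i,x_J$ are independent and uniform on $[0,1]$. They assume limited level attraction: for every $J$, the Hamiltonian restricted to $J$ has two levels closer than $\epsilon$ with probability at most $C_0^{|J|}\epsilon^\nu$.

For small $\kappa$, their Theorem 1 and Corollary 1 provide l-bits and a random set of sites $\mathcal R$ with the following properties. The constants do not depend on $\kappa$ or on the length.

1. An operator $O$ on the physical spins of an interval $J_0$ is a sum of terms $O_J$ supported on intervals $J\supset J_0$, with $\sum_J\kappa^{-c|J\setminus(J_0\cup\mathcal R)|}\|O_J\|\le C\|O\|$.
2. In the l-bit basis, $H_0$ consists of bounded fields, one term of norm at most $C|J|$ on each component $J$ of $\mathcal R$, and terms $D_J$ with $\sum_{J\ni i}\kappa^{-c|J|}\|D_J\|\le C$.
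3. $\mathrm{Prob}(|J\cap\mathcal R|\ge|J|/2)\le\kappa^{c|J|^\alpha}$ for some $\alpha>0$.

**Corollary.** *Assume limited level attraction and let $\kappa$ be small enough. Take any drive of the form (3) acting on a fixed interval of physical spins. For every $\epsilon>0$ there is an $E_\epsilon$, independent of the length, with the following property. With probability at least $1-\epsilon$ over the disorder and a uniform $T\in I$, no state ever absorbs more than $E_\epsilon$.*

*Proof.* By property 3 and a union bound, there is an $n_\epsilon$ such that, with probability at least $1-\epsilon/2$, every interval with $|J|\ge n_\epsilon+\operatorname{dist}(J,0)^{1/2}$ is less than half covered by $\mathcal R$. On this event, components of $\mathcal R$ meeting $\Lambda_r$ are shorter than $n_\epsilon+\sqrt r$.

Properties 1 and 2 then give (A1)–(A3) with $\xi=\zeta=2/(c\ln\kappa^{-1})$ and $w(r)=C_\epsilon(1+r)e^{\sqrt r/\zeta}$. For small $\kappa$ we have $3\xi\ln4<1$. Theorem 2, Eq. (5) and Markov's inequality complete the proof. ∎

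### 4.2. Systems that heat

We now take $\Lambda=[-L,L]$. The systems below satisfy (A1)–(A3) for every $\zeta>0$, with $w$ independent of $L$. Each cycle is a $T$-independent kick followed by $e^{-iH_0T}$.

**Theorem 3.**

*(a) For every $\gamma>1/2$ there are such systems, one for each large $L$, in which for every $T$ some ground state of $H_0$ absorbs an energy of at least $cL$.*

*(b) For every $\gamma>1$ there are such systems with $\operatorname{Tr}H_0=0$, $\|H_0\|\ge cL$, $\|H_0\|_2\ge c\sqrt L$ and*
$$\int_I\|\bar H\|^2\,dT\le C .$$

Part (a) shows that Theorem 2 fails for $\gamma>1/2$, and part (b) that Theorem 1 fails for $\gamma>1$. In (b), the long-time energy of every state, including every Floquet eigenstate, lies within $\|\bar H\|$ of the infinite-temperature value. Thus $Q_\infty\to1$ for almost every $T$.

**Geometry.** Fix an integer $p\ge2$. The sites $0,p,2p,\dots$ are reserved for *absorbers*, and $H_0=\frac12\sum\tau^z_i$, summed over the absorbers in use. The other sites form a *register*. We number them $j=1,2,\dots$ by distance from the origin, and denote their Pauli operators by $Z_j,X_j$.

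For $r\le L$, the region $\Lambda_r$ contains at least $(2-1/p)r$ register sites. Since $e^{-r/\xi}=4^{-r/\gamma}$, terms of norm $C2^{-j/\eta}$ acting on the first $j$ register sites are compatible with (A1) whenever
$$
\eta\le\gamma\left(1-\tfrac1{2p}\right).\tag{11}
$$

**A perturbative estimate.** Both constructions use a dyadic bound of the kind underlying Young integration [19]. Let $M_0,\dots,M_{P-1}$ be Hermitian, with $P$ a power of two. For a dyadic interval $J\subset[0,P)$, let $M_J=\sum_{t\in J}M_t$, and let $Y_J$ be the time-ordered product of the $e^{-iM_t}$ over $J$. Define
$$
S_j=\sum_{|J|=2^j}\|M_J\|^2,\qquad\rho_j=\sum_{|J|=2^j}\|Y_J-1+iM_J\| .
$$
Then
$$
\rho_0\le S_0/2,\qquad\rho_{j+1}\le\rho_j+S_j+\rho_j^2 .\tag{12}
$$
To see this, split $J$ into halves $J',J''$ and write
$$Y_J-1=(Y_{J'}-1)+(Y_{J''}-1)+(Y_{J''}-1)(Y_{J'}-1).$$
The last term has norm at most $\frac12\|Y_{J'}-1\|^2+\frac12\|Y_{J''}-1\|^2$. For each half, $\frac12\|Y-1\|^2\le\|M\|^2+\|Y-1+iM\|^2$. Summing over $J$ gives Eq. (12).

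*Proof of Theorem 3(a).* Choose $p$ so that Eq. (11) holds with $\eta=1/2$. Use the first $n=\lfloor3L/(8p)\rfloor$ absorbers, and set $P=4^L$. Define
$$
A=2\pi\sum_{j\le L}4^{-j}(1-Z_j),\qquad B=-\pi\sum_{j\le L}4^{-j}(1-X_j).
$$
For eigenvalues $a$ of $A$ and $b$ of $B$, the differences $a-b$ run exactly once through the multiples of $2\pi/P$ in $[0,2\pi)$. All overlaps satisfy $|\langle a|b\rangle|^2=2^{-L}$. Let $F=e^{-iH_0T}e^{-iV_b}e^{-iV_a}$, with
$$
V_a=g\prod_{\rm absorbers}\tau_i^x,\qquad V_b=\frac{1+\tau_0^z}2A+\frac{1-\tau_0^z}2B,\qquad g=\beta P^{-3/4},
$$
where $\beta$ is a small constant. The term $V_a$ is supported in $\Lambda_{3L/8}$, and $g\le e^{-r/\xi}$ for $r\le3L/8$. So (A1) holds.

The subspace with all absorbers up or all absorbers down is invariant. On it, in the interaction picture, the kicks are $e^{-iM_t}$ with
$$
M_t=g\,|\!\uparrow\rangle\langle\downarrow\!|\,e^{i\theta t}e^{iAt}e^{-iBt}+\text{h.c.},\qquad\theta=nT .
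$$

We claim that $\|M_J\|\le Cg|J|^{3/4}$. Shifting $J$ does not change this norm, so let $J$ start at zero. Let $k$ be minimal with $4^k\ge|J|$. The operator $e^{iAt}e^{-iBt}$ factorizes between the first $k$ register sites and the rest.

For the first factor and any $u\le4^k$, Parseval's identity gives
$$
\Big\|\sum_{t<u}e^{i\theta t}e^{iA_{\le k}t}e^{-iB_{\le k}t}\Big\|_{\rm HS}^2=2^{-k}\sum_{a,b}\Big|\sum_{t<u}e^{i(\theta+a-b)t}\Big|^2=2^ku\le8^k ,
$$
where $\|\cdot\|_{\rm HS}$ is the unnormalized Hilbert–Schmidt norm. The second factor is unitary and changes by at most $2\pi4^{-k}$ per step. Summation by parts proves the claim.

Consequently $S_j\le s_j\equiv C\beta^2(2^j/P)^{1/2}$. If $\beta$ is small enough that all $s_j\le1/25$, Eq. (12) gives $\rho_j\le5s_j$ by induction. Thus first-order perturbation theory over $P$ cycles has an error of at most $5C\beta^2$.

For any $T$, choose $a,b$ with $|\theta+a-b|\le\pi/P$ modulo $2\pi$. The first-order amplitude from the ground state $|\!\downarrow,b\rangle$ to $|\!\uparrow,a\rangle$ is at least $g\,2^{-L/2}\,2P/\pi=2\beta/\pi$. For small $\beta$ the exact amplitude therefore exceeds $\beta/2$. The absorbed energy is at least $n\beta^2/4$. ∎

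For part (b), the register acts as a clock, so that each absorber sees a classical field with a very long period. We first construct that field.

**Lemma 2.** *Fix $\eta>1$. For every large $m$ there are sequences $f(t)$ and $\nu(t)$, $t\in\mathbb Z$, with the following properties.*

* *$f$ is complex, has period $2^m$, and $|f|\le2^{-m/\eta}$.*
* *$\nu$ is a sum of at most $C$ real sequences. Each has a period $2^j$ with $m\le j\le Cm$, and modulus at most $C2^{-j/\eta}$.*
* *Let $P_*$ be the largest of these periods. The spin-1/2 evolution*
$$U_{t+1}=e^{-i(\theta+\nu(t))\sigma^z/2}\,e^{-i(f(t)\sigma^++{\rm h.c.})}\,U_t,\qquad U_0=1,$$
*satisfies*
$$\int_0^{2\pi}\Big\|\frac1{P_*}\sum_{t<P_*}U_t^\dagger\sigma^zU_t\Big\|^2d\theta\le C2^{-cm}.$$

*Proof.* Let $m_1=m$, $m_{i+1}=\lfloor\eta m_i\rfloor$, $P_i=2^{m_i}$ and $b_i=P_i/P_{i-1}$. Fix $d$ with $\eta^{d-1}>2$, so that $m_d\ge2m$ for large $m$. Set
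$$P=P_d,\qquad q=b_{d+1},\qquad\beta=q^{-1/4},\qquad g=\beta P^{-1/2}.$$
Note that $1/P_{i-1}\le P_i^{-1/\eta}$, and that each $b_i$ is even and exponentially large in $m$.

*Step 1: a flat spectrum.* Take $f=gu_1$ with $u_1(t)=e^{i\pi t^2/P_1}$. For $2\le i\le d$, let $\nu_i$ have period $P_i$, with
$$\nu_i(t)=\pi b_i(2t+1)/P_i^2\le2\pi/P_{i-1}\qquad(0\le t<P_i).$$
Its accumulated phase factor is $v_i(t/P_i)$, where $v_i$ is the 1-periodic function equal to $e^{i\pi b_iy^2}$ on $[0,1]$. In the rotating frame, the transverse field is $g\,u(t)e^{i\theta t}$ with
$$u(t)=u_1(t)\prod_{i=2}^dv_i(t/P_i).$$

Call a sequence of period $P'$ *flat* if all its normalized Fourier coefficients have modulus $P'^{-1/2}$. The sequence $u_1$ is flat, because its autocorrelation vanishes at nonzero lags. We show that $u$ is within $C2^{-cm}$ of a flat sequence in root mean square (rms). This uses the classical near-flatness of chirps [20].

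Drop the index $i$, and let $c_k=b^{-1/2}e^{i\pi/4-i\pi k^2/b}$. Completing the square and estimating the tails of the Fresnel integral gives, for $0\le k<b$,
$$
\int_0^1v(y)e^{-2\pi iky}dy=c_k+O\Big(\min\Big\{b^{-1/2},\frac1k+\frac1{b-k}\Big\}\Big).
$$
Hence $\tilde v=\sum_{k=0}^{b-1}c_ke^{2\pi iky}$ satisfies $\|v-\tilde v\|_{L^2}^2=O(b^{-1/2}\ln b)$. The derivative of $v-\tilde v$ has $L^2$ norm at most $4\pi b$. So sampling at the points $y=t/P_i$ changes the norm by at most $4\pi/P_{i-1}$.

In units of $2\pi/P_i$, a sequence of period $P_{i-1}$ contains only frequencies divisible by $b_i$. Multiplying it by $\tilde v_i$ therefore produces each frequency once, and preserves both flatness and the rms norm. Multiplying by the unimodular factors also preserves the rms norm. The errors of the $d-1$ factors thus add, which proves the claim.

Let $\theta_k=2\pi k/P$ and $x_k=\sum_{t<P}u(t)e^{i\theta_kt}$. By Parseval's identity, for all but a fraction $C2^{-cm}$ of the $k$,
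$$
\beta/2\le g|x_k|\le3\beta/2 .\tag{13}
$$

*Step 2: the rotation over $P$ cycles.* Let $R(\theta)\in SO(3)$ be the rotation of the Bloch vector over $P$ cycles, with $\nu=\sum_{i\le d}\nu_i$. Apply Eq. (12) to $M_t=gu(t)e^{i\theta t}\sigma^++\text{h.c.}$

By Parseval's identity, the mean of each $S_j$ over the points $\theta_k$ is $g^2P=\beta^2$. The same holds over the points $\theta_k+\pi/P$. Call $k$ *good* if Eq. (13) holds and $S_j\le\beta^{3/2}$ for all $j\le m_d$ at both points. By Markov's inequality, all but a fraction $C2^{-cm}$ of the $k$ are good.

For good $k$, Eq. (12) gives $\rho_j\le2(j+1)\beta^{3/2}=o(\beta)$. The rotating frame turns through $\theta P$ modulo $2\pi$. Therefore:

* Up to $o(\beta)$, $R(\theta_k)$ is a rotation by an angle in $[\beta,3\beta]$ about an axis in the $xy$ plane.
* Up to $o(1)$, $R(\theta_k+\pi/P)$ is a rotation by $\pi$ about the $z$ axis.

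Every unit vector $\mathbf n$ is moved by at least $\beta/3$ by one of the two: by the first if $|n_z|\ge1/2$, and by the second otherwise.

*Step 3: random detuning.* Add a last sequence to $\nu$, of period $P_*=qP$. On the $l$-th block of $P$ cycles it takes a constant value $\omega_l$. The values $\omega_1,\dots,\omega_q$ are independent and uniform in $[0,6\pi/P]$.

For each $\theta$ there is one $k$ with $\theta_k-\theta\in[\pi/P,3\pi/P)$. It is good for all $\theta$ outside a set of measure $C2^{-cm}$. Fix such a $\theta$, and set $R_l=R(\theta+\omega_l)$ and $\bar R=\mathbb ER_l$.

Since $\|R(\theta)-R(\theta')\|\le P|\theta-\theta'|$, Step 2 shows that $|R_l\mathbf n-\mathbf n|\ge\beta/6$ with probability at least $\beta/(18\pi)$. Hence
$$\mathbf n\cdot(1-\bar R)\mathbf n=\tfrac12\mathbb E|R_l\mathbf n-\mathbf n|^2\ge c\beta^3,\qquad\|(1-\bar R)^{-1}\|\le C\beta^{-3}.$$

Let $\mathbf z_l\cdot\boldsymbol\sigma$ be the Heisenberg average of $\sigma^z$ over block $l$, with the evolution started at the beginning of that block. It depends only on $\omega_l$, and $|\mathbf z_l|\le1$. The average over $P_*$ cycles is $\mathbf y\cdot\boldsymbol\sigma$, where
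$$\mathbf y=\frac1q\sum_{l=1}^q(R_{l-1}\cdots R_1)^{\mathsf T}\mathbf z_l .$$
For $l'>l$, the cross term in $q^2|\mathbf y|^2$ has expectation $(\mathbb E\mathbf z)^{\mathsf T}\bar R^{\,l'-l-1}\,\mathbb E(R\mathbf z)$. Summing the geometric series gives
$$\mathbb E|\mathbf y|^2\le\frac{1+4\|(1-\bar R)^{-1}\|}q\le C\beta .$$
For the remaining $\theta$ we use $|\mathbf y|\le1$. We integrate over $\theta$ and choose a realization of the $\omega_l$ that does no worse than the mean. ∎

*Proof of Theorem 3(b).* Choose $p$ and $\eta>1$ satisfying Eq. (11). The clock is a finite version of the Bunce–Deddens construction [21]. On the first $L$ register sites, let $E=\sum_j2^{-j}(1-Z_j)/2$, and define
$$|t\rangle=2^{-L/2}\sum_Ee^{-2\pi iEt}|E\rangle,\qquad t\in\mathbb Z/2^L\mathbb Z .$$
Then $e^{-2\pi iE}|t\rangle=|t+1\rangle$.

Adding $2^{-j}$ to $E$ modulo one changes only the first $j$ binary digits, and multiplies $|t\rangle$ by $e^{2\pi it/2^j}$. So any function of the clock time $\hat t$ with period $2^j$ acts only on the first $j$ register sites.

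For the absorber at site $np$, take $f_n,\nu_n$ from Lemma 2 with $m=m_0+2pn$, where $m_0$ is a large constant. Use the absorbers with $n\le cL$, so that all periods divide $2^L$. Let $F=e^{-iH_0T}e^{-2\pi iE}e^{-iV_b}e^{-iV_a}$, with
$$
V_a=\sum_n\big(f_n(\hat t)\,\tau^+_{np}+\text{h.c.}\big),\qquad V_b=\tfrac12\sum_n\nu_n(\hat t)\,\tau^z_{np}.
$$
There are at most $Cj$ terms of period $2^j$. Each has norm at most $C2^{-j/\eta}$, and involves the first $j$ register sites and an absorber within distance $j/2$. The terms of $E$ decay faster still. So (A1) holds with $w(r)=C(1+r)$.

In each cycle the clock advances by one step, and each absorber evolves as in Lemma 2 with $\theta=T$. For any initial clock time, the evolution consists of an initial segment followed by complete periods $P_*$. The average of $\tau^z_{np}$ over each complete period is unitarily equivalent to $\mathbf y_n(T)\cdot\boldsymbol\sigma$.

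Hence $\|\bar H\|\le\frac12\sum_n|\mathbf y_n(T)|$. By Lemma 2, the $L^2(I)$ norms of these terms decay exponentially in $n$, and their sum is bounded. ∎

**Strictly local drives.** The kicks above have exponential tails. The same dynamics can be produced by driving only two physical spins.

Let $K$ be the full kick. Insert two more l-bits, $a$ and $c$, at the origin, and let $\Pi_\pm$ project on $\tau_a^x=\pm1$. Define the physical spins by $\sigma_i=\mathcal U\tau_i\mathcal U^\dagger$, with $\mathcal U=\Pi_++\Pi_-K$. Since $K$ is exponentially localized at the origin, each l-bit is exponentially localized at its own physical spin. Moreover,
$$\tau_a^z\sigma_a^z=\Pi_+K+\Pi_-K^\dagger,\qquad\sigma^x_c=\tau^x_c .$$

Add $\frac\pi4(1-\tau^z_c)(\tau^z_a+2)$ to the static Hamiltonian. In each cycle, apply the $\pi$ pulses $\sigma_a^z$ and $\sigma_c^x$, wait for a unit time, apply $\sigma_c^x$, and wait for a time $T$. This protocol has the form (3) and satisfies (A1).

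The sector $\tau^z_c=\tau^x_a=1$ is invariant and contains ground states. There the Floquet operator equals $e^{-iH_0(T+1)}K$ up to a phase, so the heating described in Theorem 3 occurs in this sector.

## 5. Conclusions

We have proved that an l-bit chain with a short localization length absorbs a bounded energy from a local drive of any strength and waveform, for most periods. This establishes the bounded absorption predicted in Ref. [2], including the harmonic case. We have also shown that the prediction does not hold for all MBL chains. The worst-case thresholds are $\xi\ln4=1$ for typical states and, as $\zeta\to0$, $\xi\ln4=1/2$ for all states.

We close with three remarks.

First, at distance $r$ the rms matrix element of the drive is at most of order $e^{-r/\xi}2^{-r}$, while the mean level spacing is of order $4^{-r}$. Comparing the two, as in Refs. [2,6], predicts stability for all $\gamma<2$. Theorem 3(b) shows that this comparison alone is not sufficient. Our examples are highly degenerate, so they do not rule out the threshold $\gamma=2$ for generic disorder.

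Second, for $1/2\le\gamma<1$ our bound is an average over initial states, while the state that heats in Theorem 3(a) depends on $T$. Whether a prescribed initial state can heat for a set of periods of positive measure in this range remains open, as do the critical points themselves.

Finally, our results concern energy. We do not prove that the individual l-bits survive the drive, that the Magnus expansion converges, or that generic ergodic systems heat. The application to the microscopic chain is conditional on limited level attraction, whereas Theorems 1 and 2 require only the stated locality assumptions.
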